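\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\us}{\underline{s}}
\newcommand{\udelta}{\underline{\delta}}
\newcommand{\ucalH}{\underline{\mathcal{H}}}
\newcommand{\circg}{\mathring{g}}
\newcommand{\circnabla}{\mathring{\nabla}}
\newcommand{\slashg}{g\mkern-8.7mu/}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sph}{\mathbb{S}^2}

\title[Null hypersurfaces in a perturbed Schwarzschild exterior]{A short proof of the global regularity of null hypersurfaces in a perturbed Schwarzschild exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

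\begin{document}

\begin{abstract}
Le proved that a nearly round incoming null hypersurface in a perturbed Schwarzschild spacetime stays regular up to the past null infinity, with uniform Sobolev estimates and no loss of derivatives. We give a short proof of this theorem for the same exponents and the same metrics, which need be neither vacuum nor differentiable in the incoming direction. After a normalisation, the characteristic flow of the eikonal equation is close to the identity for all time. Existence follows directly, and the estimates follow from the chain rule and the Sobolev embedding applied to the initial surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
Let $r_0$ be the horizon radius of a Schwarzschild black hole and $\circg$ the unit round metric on $\Sph$. In suitable double null coordinates $\{s,\us,\vartheta\}$, the Schwarzschild metric is $g_S=4\Omega_S^2\,\ed s\,\ed\us+r_S^2\circg$, where
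\begin{align}\label{schw}
\Omega_S^2=\frac{s+r_0}{r_S}\exp\frac{\us+s+r_0-r_S}{r_0},
\qquad
(r_S-r_0)\exp\frac{r_S}{r_0}=s\exp\frac{\us+s+r_0}{r_0}.
\end{align}
Each level set of $\us$ is a null hypersurface joining the horizon $s=0$ to the past null infinity $s=+\infty$. Le \cite[theorem 3.3]{L2}, extending a result of his thesis, showed that no caustic forms when both the metric and the section at $s=0$ are perturbed. The perturbed hypersurface remains a graph $\us=f(s,\vartheta)$, and the $\mathrm{W}^{n+1,p}$ norm of the angular differential of $f$ is bounded by a multiple of its initial value. This theorem supplies the hypersurfaces used in his work \cite{L3} towards the null Penrose inequality.

The proof in \cite{L2} commutes the equation of $f$ with the Laplacian of the sphere. It then combines product estimates for the commutator terms, a Sobolev estimate for transport equations and $L^p$ elliptic theory, in a bootstrap argument which couples the differential of $f$ to its mean value. We replace this by the following three steps.
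\begin{enumerate}
\item[i.] Subtract from $f$ its initial mean value and divide by the norm of its initial differential. The new equation has data of unit size and a small Hamiltonian which is integrable in $s$. It is now enough to show that the solution stays bounded.
\item[ii.] The characteristic flow $\Psi_s$ of the new equation does not depend on the solution, and it is uniformly close to the identity. Hence it carries the $1$-jet of the data to the $1$-jet of a function, for every $s$ at once.
\item[iii.] The chain rule bounds the derivatives of this function pointwise by a single weight $\lambda^n$, formed from the data. The Sobolev embedding puts $\lambda^n$ in $L^p$.
\end{enumerate}
Thus no Sobolev norm is propagated in $s$, and no separate local existence theorem is needed.

Step ii is the classical method of characteristics \cite[section 3.2]{Ev}, in its contact form \cite[chapter 2]{Ar}. Step iii is a pointwise version of the familiar argument that Sobolev diffeomorphisms can be composed and inverted, for which see \cite{IKT} \cite{CHK}. We use no result of these two papers or of \cite{L2}. The theorem is restated as theorem \ref{thm main} below. The further results of \cite{L2}, on the difference of two null hypersurfaces, are not treated here.

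\section{The perturbed Schwarzschild spacetime}
\noindent
This section recalls the metrics of \cite{L2} and extracts the bounds that the proof requires.

\subsection{The class of metrics}
The spacetime is
\begin{align*}
M=\{(s,\us):\ s>-\kappa r_0,\ |\us|<\kappa r_0\}\times\Sph .
\end{align*}
The width $\kappa$ is fixed so that $r_S$ is bounded away from zero on $M$, as is implicit in \cite{L2}. By \eqref{schw} this means $\kappa<1/e$; the companion paper \cite{L1} takes $\kappa\leq0.1$. See remark \ref{rem metric} for larger $\kappa$. We also fix an integer $n$ and an exponent $p$ with
\begin{align}\label{np}
n\geq1,\ p>2\qquad\text{or}\qquad n\geq2,\ p>1 .
\end{align}
In both cases $np>2$. The letter $c$ denotes constants depending only on $n$, $p$ and the fixed width. They are independent of the width for $\kappa\leq1/3$, say.

Norms of tensors and the covariant derivative $\circnabla$ refer to $\circg$. We write $\|\cdot\|^{k,p}$ for the norm of $\mathrm{W}^{k,p}(\Sph,\circg)$ and use a bar for the mean value on $(\Sph,\circg)$.

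\begin{definition}[{cf.\ \cite[definition 2.2]{L2}}]\label{def metric}
Consider a continuous metric
\begin{align*}
g=2\Omega^2(\ed s\otimes\ed\us+\ed\us\otimes\ed s)+\slashg_{ij}(\ed\theta^i-b^i\ed s)\otimes(\ed\theta^j-b^j\ed s)
\end{align*}
on $M$, and let $r(s,\us)$ be the area radius of $\slashg$. We say that $g$ is $\eps$-close to $g_S$ if $|r/r_S-1|\leq\eps$ and, for $k+l\leq n+2$, the following derivatives are continuous and satisfy
\begin{align*}
&|\circnabla^k\partial_{\us}^l(\log\Omega-\log\Omega_S)|\leq\frac{\eps r_0^{1-l}}{r},
&&|\circnabla^k\partial_{\us}^l(\slashg-r_S^2\circg)|\leq\frac{\eps r^2}{r_0^{l}},
\\
&|\circnabla^kb|\leq\frac{\eps r_0|\us|}{r^3},
&&|\circnabla^k\partial_{\us}^lb|\leq\frac{\eps r_0^{2-l}}{r^3}\quad(l\geq1).
\end{align*}
\end{definition}

No derivative in $s$ is assumed to exist. The definition in \cite{L2} puts no limit on $k,l$, so there the continuity of each derivative follows from the bounds on the next ones.

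\subsection{Bounds for the coefficients}
Dividing $s,\us$ by $r_0$ and $g$ by $r_0^2$ preserves definition \ref{def metric}, so we take $r_0=1$ in all proofs. Put $A=\Omega^2\slashg^{-1}$.

\begin{lemma}\label{lem coeff}
Let $r_0=1$ and $\eps\leq1/4$. For $k+l\leq n+2$,
\begin{align*}
|\circnabla^k\partial_{\us}^lA|+|\circnabla^k\partial_{\us}^lb|\leq\frac{c}{(1+s)^2},
\qquad
|\circnabla^kb|\leq\frac{c\,\eps|\us|}{(1+s)^2}.
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{schw}, $\partial_{\us}r_S=1-r_S^{-1}$ and $\partial_{\us}\log\Omega_S^2=r_S^{-2}$. So the $\us$-derivatives of positive order of $\log\Omega_S$ and $\log(r_S/(1+s))$ are polynomials in $r_S^{-1}$, hence bounded. Both functions vanish at $\us=0$, so they are bounded too. In particular $r$ is comparable to $1+s$, which gives the bounds for $b$. Moreover $\log\Omega$ and $(1+s)^{-2}\slashg$ are bounded together with their derivatives $\circnabla^k\partial_{\us}^l$, and $(1+s)^{-2}\slashg\geq c^{-1}\circg$. This gives the bounds for $A$.
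\end{proof}

\section{Incoming null hypersurfaces as graphs}
\noindent
In this section we write down the equation of a null graph, state Le's theorem and prove it.

\subsection{The equation and its characteristics}
Let $\ucalH$ be the graph $\us=f(s,\vartheta)$. Write $f_s=f(s,\cdot)$, and let $\ed f_s$ be its differential on $\Sph$. The function $\phi=f-\us$ satisfies
\begin{align*}
\Omega^2g^{-1}(\ed\phi,\ed\phi)=-\partial_sf-b^i\partial_if+A^{ij}\partial_if\,\partial_jf .
\end{align*}
Hence $\ucalH$ is null if and only if
\begin{align}\label{eq f}
\partial_sf=-b^i\partial_if+A^{ij}\partial_if\,\partial_jf,
\end{align}
where $A$ and $b$ are evaluated at $\us=f$.

We recall the characteristics of a general equation $\partial_sv=G(s,x,v,\ed v)$ on the sphere. Let $(x,z,q)$ denote a point of the $1$-jet space, so that $x\in\Sph$, $z\in\mathbb{R}$ and $q\in T_x^*\Sph$. Put $\pi(x,z,q)=x$ and $\alpha=\ed z-q_i\ed x^i$. The characteristic vector field $Z$, which depends on $s$, has components
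\begin{align}\label{Z}
\dot x=-\partial_qG,\qquad\dot z=G-q\cdot\partial_qG,\qquad\dot q=\partial_xG+q\,\partial_zG .
\end{align}
Substitution gives $\alpha(Z)=G$ and $\iota_Z\ed\alpha=(\partial_zG)\alpha-\ed G$. These identities determine $Z$, so it does not depend on the chart. By Cartan's formula they can be written as
\begin{align}\label{contact}
\alpha(Z)=G,\qquad\mathcal{L}_Z\alpha=(\partial_zG)\,\alpha .
\end{align}

\subsection{Global existence and estimates}

\begin{theorem}[{Le \cite[theorem 3.3]{L2}}]\label{thm main}
Let $n,p$ satisfy \eqref{np}. There are constants $\delta,c>0$ with the following property. Let $g$ be $\eps$-close to $g_S$, and let $f_0:\Sph\to(-\kappa r_0,\kappa r_0)$ satisfy
\begin{align*}
\|\ed f_0\|^{n+1,p}\leq\udelta_or_0,\qquad|\overline{f_0}|\leq\udelta_mr_0,
\qquad\text{where }\ \eps,\ \udelta_o,\ \eps\udelta_m\leq\delta .
\end{align*}
Then the surface $\{s=0,\ \us=f_0\}$ lies in a null hypersurface $\ucalH=\{\us=f\}\subset M$, defined for $s$ in an open interval $I\ni0$, with $f$ and $\ed f_s$ of class $C^1$ on $I\times\Sph$. Moreover:
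\begin{enumerate}
\item[(a)] $\ucalH$ extends to the past null infinity unless it reaches $|\us|=\kappa r_0$. Precisely, if an endpoint $s_*$ of $I$ lies in $(-\kappa r_0,+\infty)$, then $\max|f_s|\to\kappa r_0$ as $s\to s_*$.
\item[(b)] Every $C^1$ solution of \eqref{eq f} on an interval containing $0$, with graph in $M$ and initial value $f_0$, is a restriction of $f$.
\item[(c)] For all $s\in I$,
\begin{align}
\|\ed f_s\|^{n+1,p}&\leq c\,\|\ed f_0\|^{n+1,p},\label{est osc}
\\
|\overline{f_s}|&\leq2|\overline{f_0}|+\frac{c}{r_0}\big(\|\ed f_0\|^{n+1,p}\big)^2.\label{est mean}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step i. Normalisation.} Set
\begin{align*}
m=\overline{f_0},\qquad\eta=\|\ed f_0\|^{n+1,p},\qquad\sigma=\eta+\eps|m|\leq2\delta .
\end{align*}
If $\eta=0$ we take $f\equiv m$, and only the uniqueness argument in step ii is needed. Otherwise write $f=m+\eta v$. Equation \eqref{eq f} becomes
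\begin{align}\label{eq v}
\partial_sv=G(s,x,v,\ed v),\qquad
G(s,x,z,q)=\big(-b^iq_i+\eta A^{ij}q_iq_j\big)\big|_{\us=m+\eta z},
\end{align}
where $G(s,\cdot)$ is defined on the open set $\mathcal{J}=\{|m+\eta z|<\kappa\}$ of the jet space. The initial value belongs to the class
\begin{align*}
\mathcal{B}=\big\{v_0:\ \overline{v_0}=0,\ \|\ed v_0\|^{n+1,p}\leq1,\ |m+\eta v_0|<\kappa\big\}.
\end{align*}
We keep $m,\eta,G$ fixed and solve \eqref{eq v} for an arbitrary $v_0\in\mathcal{B}$. Let $j_0(x)=(x,v_0(x),\ed v_0(x))$ be its $1$-jet.

Pointwise estimates are made in either of the two stereographic charts whose discs $|x|\leq1$ cover $\Sph$, and $D$ denotes coordinate derivatives at fixed $s$. On $|x|\leq2$, the coordinate and covariant derivatives up to a given order bound each other. Since $np>2$, the Poincar\'e and Sobolev inequalities show that $v_0\in C^2$, with
\begin{align}\label{C2}
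|v_0|+|Dv_0|+|D^2v_0|\leq K=K(n,p)\qquad\text{on }|x|\leq2 .
\end{align}
Let $U=\mathcal{J}\cap\{|x|<2,\ |z|<K+1,\ |q|<K+1\}$. On $U$ we have $\eps|m+\eta z|\leq c\sigma$, and each $z$-derivative of $A$ or $b$ brings a factor $\eta\leq\sigma$. So lemma \ref{lem coeff} and \eqref{Z} give
\begin{align}\label{small}
\sum_{k=0}^{n+2}|D^kG|+\sum_{k=0}^{n+1}|D^kZ|\leq\frac{c\,\sigma}{(1+s)^2}\qquad\text{on }U .
\end{align}
The integral of the right side over $(-\kappa,+\infty)$ is at most $c\sigma$.

\smallskip
\emph{Step ii. The solution.} Let $\Psi_s$ be the flow of $Z$ in $\mathcal{J}$ from time $0$ to time $s$. The derivatives $D^kZ$, $k\leq n+1$, are continuous, so the flow is $C^{n+1}$ in the initial point and $C^1$ in all variables. Let $I$ be the set of $s$ for which $\Psi_s$ is defined on all of $j_0(\Sph)$. By compactness, $I$ is an open interval.

By \eqref{small}, the trajectory of $j_0(x)$, $|x|\leq1$, moves by at most $c\sigma$ while it is in $U$. For small $\delta$ it therefore stays in $U$ as long as it exists. We claim that
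\begin{align}\label{flow}
|D^k(\Psi_s-\mathrm{id})|\leq c\sigma\quad\text{at }j_0(x),\qquad0\leq k\leq n+1,\quad|x|\leq1,\quad s\in I .
\end{align}
Indeed, for $k\geq1$ we have $\partial_sD^k\Psi_s=DZ\cdot D^k\Psi_s+R_k$. Here $R_1=0$, and $R_k$ is a sum of terms $D^lZ(D^{k_1}\Psi_s,\dots,D^{k_l}\Psi_s)$ with $l\leq k$ and $1\leq k_i<k$. So \eqref{flow} follows from \eqref{small} and Gronwall's inequality, by induction on $k$.

By \eqref{C2} and \eqref{flow}, the $C^1$ map $X_s=\pi\circ\Psi_s\circ j_0:\Sph\to\Sph$ satisfies
\begin{align}\label{DX}
|DX_s-\mathrm{Id}|\leq c\sigma\leq\tfrac12\qquad\text{on }|x|\leq1,
\end{align}
for small $\delta$. It is thus a local diffeomorphism of a compact surface, hence a covering. As $\Sph$ is simply connected, $X_s$ is a diffeomorphism. Write $\Psi_s\circ j_0=(X_s,V_s,Q_s)$ and define $v_s=V_s\circ X_s^{-1}$.

By \eqref{contact}, $\partial_s\Psi_s^*\alpha=(\partial_zG\circ\Psi_s)\Psi_s^*\alpha$, so $\Psi_s^*\alpha$ is a multiple of $\alpha$. Since $j_0^*\alpha=0$, we get $\ed V_s=Q_s\cdot\ed X_s$. This says that the $1$-jet of $v_s$ is
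\begin{align}\label{jet}
j_s=\Psi_s\circ j_0\circ X_s^{-1}.
\end{align}
In particular $v$ and $\ed v_s$ are $C^1$ on $I\times\Sph$. Differentiating $v_s\circ X_s=V_s$ in $s$ gives
\begin{align*}
(\partial_sv)\circ X_s=\partial_sV_s-Q_s\cdot\partial_sX_s=\alpha(Z)=G
\end{align*}
along the trajectories. So $v$ solves \eqref{eq v}, and $f=m+\eta v$ solves \eqref{eq f}.

By \eqref{small}, $|\partial_sf|\leq c\eta\sigma(1+s)^{-2}$. Hence
\begin{align}\label{drift}
\max|f_s-f_0|\leq c\,\eta\,(\eta+\eps|m|),
\end{align}
which gives \eqref{est mean} once $c\delta^2\leq1$. The same bound shows that $f_s$ converges uniformly at an endpoint $s_*\in(-\kappa,+\infty)$ of $I$. If the limit had maximum modulus less than $\kappa$, the trajectories would stay in a compact subset of $\mathcal{J}$ and would all continue past $s_*$. This proves (a).

Let $\tilde f$ be a solution as in (b). On a compact interval where both solutions exist, $\mu(s)=\max|f_s-\tilde f_s|$ is Lipschitz. For almost every $s$, $|\mu'|$ equals $|\partial_s(f-\tilde f)|$ at a point attaining the maximum. At such a point $\ed f_s=\ed\tilde f_s$, so \eqref{eq f} gives $|\mu'|\leq C\mu$ for some $C$. As $\mu(0)=0$, the solutions agree. By (a), the interval of $\tilde f$ is contained in $I$. This proves (b).

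\smallskip
\emph{Step iii. The Sobolev estimate.} Estimate \eqref{est osc} states that $\|\ed v_s\|^{n+1,p}\leq c$. Suppose first that $v_0\in\mathcal{B}$ is smooth, so that the maps in \eqref{jet} are $C^{n+1}$. Define the weight
\begin{align*}
\lambda=1+\sum_{k=1}^n|\circnabla^{k+2}v_0|^{1/k}.
\end{align*}
Since $np>2$, we have $\frac1p-\frac{k}{np}=\frac{n-k}{np}\leq\frac{n-k}{2}$, with strict inequality for $k<n$. So $\mathrm{W}^{n-k,p}$ embeds in $L^{np/k}$, and
\begin{align}\label{weight}
\|\lambda^n\|_{L^p}\leq c+c\sum_{k=1}^n\|\circnabla^{k+2}v_0\|_{L^{np/k}}^{n/k}\leq c .
\end{align}

Fix a point $x$ with $|x|\leq1$. For a map $h$ and a point $y$ put
\begin{align}\label{bracket}
[h]_y=\max_{1\leq k\leq n+1}\Lambda^{1-k}|D^kh(y)|,
\end{align}
where $\Lambda$ is the number $\lambda(x)\geq1$. Then $[j_0]_x\leq c$ by \eqref{C2} and the definition of $\lambda$, and $[\Psi_s]_{j_0(x)}\leq c$ by \eqref{flow}. By the chain rule, such bounds pass to compositions and inverses with constants independent of $\Lambda$; this is lemma \ref{lem chain} below. Using \eqref{DX} and \eqref{jet}, we bound in turn $[\Psi_s\circ j_0]_x$, $[X_s]_x$, $[X_s^{-1}]_{X_s(x)}$ and $[j_s]_{X_s(x)}$ by $c$. As $\ed v_s$ is a bounded component of $j_s$, it follows that
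\begin{align*}
|\circnabla^k\ed v_s|\circ X_s\leq c\,\lambda^n\quad\text{on }\Sph,\qquad0\leq k\leq n+1 .
\end{align*}
The Jacobian of $X_s$ is bounded by \eqref{DX}. A change of variables and \eqref{weight} give $\|\ed v_s\|^{n+1,p}\leq c$.

For general $v_0\in\mathcal{B}$, average the rotations of $v_0$ against a smooth nonnegative approximate identity on $\mathrm{SO}(3)$. This gives smooth $v_0^\nu\in\mathcal{B}$ converging to $v_0$ in $C^1$. Fix $s\in I$. Since $\Psi_s$ is defined and continuous near $j_0(\Sph)$, the solution $v_s^\nu$ exists for large $\nu$, and $(X_s^\nu,V_s^\nu)\to(X_s,V_s)$ uniformly. Hence $(v_s^\nu-v_s)\circ X_s^\nu=V_s^\nu-v_s\circ X_s^\nu\to0$, that is, $v_s^\nu\to v_s$ uniformly. As $p>1$, the bound $\|\ed v_s^\nu\|^{n+1,p}\leq c$ passes to the limit by weak compactness. This proves \eqref{est osc}.
\end{proof}

The form of the chain rule used in step iii is the following. It is checked in the appendix.

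\begin{lemma}[Chain rule at a given scale]\label{lem chain}
Let $\Lambda>0$, and define $[\,\cdot\,]$ by \eqref{bracket} for $C^{n+1}$ maps between open sets of Euclidean spaces. Suppose that $[h]_y\leq B$. If $[\tilde h]_{h(y)}\leq B$, then $[\tilde h\circ h]_y\leq B'$. If $Dh(y)$ has an inverse of norm at most $B$, then the local inverse of $h$ satisfies $[h^{-1}]_{h(y)}\leq B'$. Here $B'$ depends only on $B$, $n$ and the dimensions.
\end{lemma}

We also recover the criterion of \cite[corollary 3.6]{L2} for $\ucalH$ to avoid the boundary.

\begin{corollary}
In theorem \ref{thm main}, $\max|f_s-f_0|\leq c(\eps\udelta_m\udelta_o+\udelta_o^2)r_0$ for $s\in I$. If $\udelta_m+c\udelta_o<a\kappa$ for some $a<1$, then $I=(-\kappa r_0,+\infty)$ and $|f|<a\kappa r_0$.
\end{corollary}
\begin{proof}
The first claim is \eqref{drift}. Since the trajectories stay in $U$, we have $|f|\leq|m|+(K+1)\eta$. The second claim now follows from (a).
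\end{proof}

\begin{remark}\label{rem metric}
The size of $\kappa$ matters only for lemma \ref{lem coeff} and the integrability of $(1+s)^{-2}$. For any $\kappa$, the proof applies to each region $\{s>s_0\}$, $-r_0<s_0<0$, on which $r_S$ is bounded away from zero, and in particular to the whole exterior $s\geq0$. The constants then depend on the region.

The derivatives of top order $n+2$ in definition \ref{def metric} may also be taken merely in $L^\infty$. The construction in step ii needs \eqref{flow} only for $k\leq1$. In step iii one mollifies $A$ and $b$ in $(\us,\vartheta)$ along with $v_0$. This preserves \eqref{small} on compact subsets of $\mathcal{J}$, and the flows converge uniformly near $j_0(\Sph)$, so the passage to the limit is unchanged.
\end{remark}

\appendix
\section{Proof of lemma \ref{lem chain}: the chain rule}
\noindent
Let $\Lambda=1$ first. The derivatives of orders $1,\dots,n+1$ of $\tilde h\circ h$ at $y$ are universal polynomials in those of $h$ at $y$ and of $\tilde h$ at $h(y)$. The derivatives of $h^{-1}$ at $h(y)$ are universal polynomials in those of $h$ and in $Dh(y)^{-1}$. This proves the lemma in this case.

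For general $\Lambda$, replace each map $h$ by $h_\Lambda(w)=\Lambda h(w/\Lambda)$. This operation commutes with composition and inversion, and $D^kh_\Lambda(\Lambda y)=\Lambda^{1-k}D^kh(y)$. So the lemma reduces to the case $\Lambda=1$. \qed

\end{document}
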